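\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\jj}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Cone singularities and vanishing]{Boundedness of cone singularities via vanishing theorems}
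\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J45, Secondary 14B05, 14F17.}

\begin{abstract}
Moraga proved that $\epsilon$-log canonical cone singularities of fixed dimension are bounded once the orders of their isotropy groups are bounded.
We give a short proof which uses neither Birkar's boundedness of Fano varieties nor the minimal model program.
We compactify the cone to a Fano variety and bound its degree directly with the Kawamata--Viehweg vanishing theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kawamata log terminal singularities play the role in local geometry that Fano varieties play in projective geometry, and cones connect the two theories.
By a cone singularity we mean a normal affine variety on which $k^*$ acts effectively, with a single fixed point that belongs to every orbit closure.
Its isotropies are bounded by $N$ if every other point has a stabilizer of order at most $N$.
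In this article, we give a new proof of the following theorem of Moraga~\cite[Theorem 1]{Mor18}.

\begin{introthm}\label{thm:main}
Fix positive integers $d$ and $N$ and a real number $\epsilon>0$.
There is a morphism of schemes of finite type which has among its fibers every $\epsilon$-log canonical cone singularity of dimension $d$ with isotropies bounded by $N$.
\end{introthm}

The proof in~\cite{Mor18} describes the cone by a $\qq$-divisor on its log Fano quotient.
It bounds the quotient by Birkar's solution of the BAB conjecture~\cite{Bir19,Bir21}, and then bounds the $\qq$-divisor by studying Cox rings in families~\cite{HX15}.
The theorem was applied to singularities with a $\delta$-plt blow-up in~\cite{HLM19}.
In that setting, Zhuang~\cite{Zhu22} controls the $\qq$-divisor more quickly through its degree, but still needs BAB for the quotient.
The more general boundedness theorems of~\cite{Zhu23,XZ24} also rest on Birkar's work.

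We do not pass to the quotient.
Instead, we add a divisor at infinity, as in~\cite{Kol04,Zhu23,XZ24}.
This produces a Fano variety, with no boundary, in which the cone is the complement of a hyperplane section.
Hence, only the degree of this variety has to be bounded.

\begin{introthm}\label{thm:degree}
For every positive integer $n$ and every $\epsilon\in(0,1]$ there is an integer $v(n,\epsilon)$ with the following property.
If $Y$ is an $\epsilon$-log canonical projective variety of dimension $n$, and $L$ is a very ample divisor such that $-K_Y-\epsilon L$ is ample, then $L^n\leq v(n,\epsilon)$.
\end{introthm}

Theorem~\ref{thm:degree} is a consequence of BAB (see~\cite{BDY26} for sharp volume estimates built on BAB).
For a reader who grants that theorem, the proof of Theorem~\ref{thm:main} consists of Proposition~\ref{prop:cone} and one paragraph at the end of Section~\ref{sec:proof}.
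The rest of the article proves Theorem~\ref{thm:degree} directly.
Altogether, beyond textbook material, we use resolution of singularities, Kawamata--Viehweg vanishing, Koll\'ar's effective base point freeness, and the boundedness of subvarieties of given degree.

The argument runs as follows.
If $L^n$ is large, then the base loci of sections which are very singular at a general point are the fibers of a rational map, and these fibers have bounded degree.
A small multiple of $L$ then suffices to put a doubled fiber in the non-klt locus.
The $\epsilon$-log canonical condition keeps the rest of that locus away from the fiber, and this contradicts vanishing.

This plan is due to M\textsuperscript{c}Kernan~\cite{McK02}, whose paper is the closest to ours.
He bounds the degree of Fano varieties of bounded Cartier index by constructing a fibration with fibers of bounded degree and applying the connectedness theorem to two fibers.
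The distinction between our Steps 4 and 5 is also his.
His theorem does not apply as stated, because we have no bound on the index of $K_Y$.
We replace his families of log canonical centers by the gap and differentiation arguments of Ein, K\"uchle, and Lazarsfeld~\cite{EKL95}, we bound the degree of the fibers by counting sections, and we use one doubled fiber.
As a result, we need no tie breaking, no adjunction to log canonical centers, and no induction on the dimension.
The constant $v(n,\epsilon)$ is not effective, because of the Noetherian induction in Lemma~\ref{lem:resolution}.

Along the way we recover Batyrev's conjecture for varieties without boundary (see~\cite{McK02} and~\cite[Corollary 1.8]{HMX14}).

\begin{introcor}\label{cor:index}
Fix positive integers $n$ and $r$.
The klt Fano varieties $Y$ of dimension $n$ with $rK_Y$ Cartier form a bounded family.
\end{introcor}

\section{Preliminaries}

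We work over an algebraically closed field $k$ of characteristic zero.
If $K_W+B$ is $\qq$-Cartier, with $B$ not necessarily effective, then $a_E(W,B)$ denotes the log discrepancy of a prime divisor $E$ over $W$, and $a_E(W)=a_E(W,0)$.
A normal variety $W$ is \emph{$\epsilon$-log canonical}, or \emph{$\epsilon$-lc}, if $K_W$ is $\qq$-Cartier and $a_E(W)\geq\epsilon$ for all $E$.
We always take $0<\epsilon\leq 1$.

\subsection{Cone singularities}

In this subsection, we compactify a cone singularity to a Fano variety.
The construction is the projective orbifold cone of~\cite{Kol04} and~\cite[\S 3.1]{Zhu23}.

Let $x\in X=\Spec R$ be a cone singularity, where $x$ is the fixed point.
The action gives a grading of $R$.
Invariant functions are constant, since every orbit closure contains $x$.
Homogeneous functions of nonzero degree vanish at $x$, so they are not units, and hence positive and negative degrees cannot both occur.
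Inverting the action if necessary, we have $R=\bigoplus_{i\geq 0}R_i$ with $R_0=k$.

\begin{proposition}\label{prop:cone}
Let $X$ be an $\epsilon$-lc cone singularity with isotropies bounded by $N$.
Then $X=Y\setminus H$, where $Y$ is a normal projective variety and $H$ is a prime divisor such that:
\begin{enumerate}
\item $Y$ is $\frac{\epsilon}{N}$-lc,
\item $N!\,H$ is an ample Cartier divisor, and
\item $-K_Y\sim_\qq(1+r)H$ for some rational number $r>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y=\Proj R[w]$, where $w$ has degree one, and let $H=\{w=0\}$.
Then $Y\setminus H=X$, a function $a\in R_i$ being identified with $a/w^i$.

The divisor $H$ is covered by the charts $\{a\neq 0\}$, where $0\neq a\in R_q$ and $q>0$.
Such a chart is the quotient $V/\mu_q$, where $V=X_a\times\mathbb{A}^1_w$ and $X_a=\{a=1\}\subset X$.
The action map $X_a\times k^*\to X$ is \'etale, and $V$ is covered by two copies of $X_a\times k^*$.
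Thus each component of $V$ is normal and $\epsilon$-lc.
The stabilizers of $\mu_q$ on $V$ have order at most $N$.
They are trivial where $w\neq 0$, and also at the generic points of $\{w=0\}$, because the action on $X$ is effective.
Hence $\pi\colon V\to Y$ is \'etale in codimension one.
It follows that $K_Y$ is $\qq$-Cartier, $\pi^*K_Y=K_V$, and $\pi^*H=\operatorname{div}(w)$.

Let $E$ be a divisor over the chart, and let $E'$ be a divisor over $V$ lying above it with ramification index $\rho$.
Then $a_{E'}(V)=\rho\, a_E(Y)$, see the proof of~\cite[Proposition 5.20]{KM98}.
The inertia group of $E'$ has order $\rho$ and fixes the center of $E'$ pointwise.
So $\rho\leq N$, which proves (1).

The character by which $\mu_q$ acts on $w^{N!}$ is trivial on every stabilizer.
So each $\mu_q$-orbit carries a nowhere vanishing function with this character, and it lifts to a function $h$ on $V$ with the same character.
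The invariant function $w^{N!}/h$ is a local equation of $N!\,H$.
Since $\oo_Y(jH)=\oo_Y(j)$ for sufficiently divisible $j$, we obtain (2).

Choose $m>0$ with $mK_X$ Cartier.
By the graded Nakayama lemma, $\oo_X(mK_X)$ has a homogeneous generator $\sigma$, say of degree $b$.
As the action is effective, $k(X)=K_0(\tau)$, where $K_0$ is the field of invariants and $\tau$ is homogeneous of degree one.
We can therefore write
\[
\sigma=\tau^b\,(d\tau/\tau)^{\otimes m}\otimes\theta,
\]
where $\theta$ is a rational $m$-canonical form of $K_0$.
The valuation $\tau=0$ of $K_0(\tau)/K_0$ is nonnegative on $R$, so it is a divisor over $X$.
Its log discrepancy is $r=b/m$, whence $r>0$.
The valuation $\tau=\infty$ is $\ord_H$, because $\ord_H(a/w^i)=-i$ for $0\neq a\in R_i$.
Thus $\operatorname{div}_Y(\sigma)=-(b+m)H$, which proves (3).
\end{proof}

\subsection{Log discrepancies}

In this subsection, we record an estimate for log discrepancies and the consequences of vanishing that we need.
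Both lemmas are standard.

\begin{lemma}\label{lem:snc}
Let $u$ be a point of a smooth variety $W$.
Let $B$ be a $\qq$-divisor with coefficients at most $1-\epsilon$ whose support has simple normal crossings at $u$.
Let $D$ be an effective $\qq$-divisor with $\mult_uD<\epsilon$.
Then $a_E(W,B)>\ord_ED$ for every $E$ whose center contains $u$.
\end{lemma}

\begin{proof}
We have $a_E(W,B)\geq\epsilon\, a_E(W)+(1-\epsilon)\,a_E(W,\Supp B)\geq\epsilon\, a_E(W)$.
Since $\mult_u(D/\epsilon)<1$, the pair $(W,D/\epsilon)$ is klt at $u$~\cite[Proposition 9.5.13]{Laz04}.
This means that $\epsilon\, a_E(W)>\ord_ED$.
\end{proof}

\begin{definition}\label{def:J}
Let $Y$ be a klt variety, $\fa\subset\oo_Y$ a nonzero ideal, $c>0$ a rational number, and $g\colon W\to Y$ a projective birational morphism with $W$ normal.
We denote by $\jj_W(\fa^c)$ the sheaf whose sections on an open set $U\subset W$ are the rational functions $h$ such that
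\[
\ord_Eh+a_E(Y)>c\,\ord_E\fa
\]
for every divisor $E$ over $W$ whose center meets $U$.
The \emph{non-klt subscheme} $S\subset W$ of $\fa^c$ is defined by the ideal $\jj_W(\fa^c)\cap\oo_W$.
\end{definition}

For $W=Y$ this sheaf is the usual multiplier ideal.
Part (1) of the next lemma is Nadel vanishing.
Part (2) is the Koll\'ar--Shokurov connectedness theorem with the scheme structure retained (compare~\cite[Theorem 5.48]{KM98}).

\begin{lemma}\label{lem:vanishing}
In Definition~\ref{def:J}, suppose that $Y$ is projective.
Let $L$ be an ample Cartier divisor such that $\fa\otimes\oo_Y(mL)$ is globally generated and $-K_Y-cmL$ is ample.
Then:
\begin{enumerate}
\item $H^i(W,\jj_W(\fa^c)\otimes g^*\oo_Y(lL))=0$ for $i>0$ and $l\geq 0$, and
\item the maps $\oo_Y\to g_*\oo_S$ and $k\to H^0(S,\oo_S)$ are surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\jj=\jj_W(\fa^c)$.
Choose $\mu\colon W'\to W$ such that $\nu=g\mu$ is a log resolution of $Y$ and $\fa$.
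Write $\fa\oo_{W'}=\oo_{W'}(-D)$ and $K_{W'}+B'=\nu^*K_Y+cD$.
Then $\jj=\mu_*\oo_{W'}(-\lfloor B'\rfloor)$, and the divisor
\[
l\nu^*L-\lfloor B'\rfloor-(K_{W'}+\{B'\})=\nu^*(lL-K_Y-cmL)+c(m\nu^*L-D)
\]
is nef and big.
By Kawamata--Viehweg vanishing~\cite[Theorem 2.64 and Corollary 2.68]{KM98}, the divisor $l\nu^*L-\lfloor B'\rfloor$ has no higher cohomology and no higher direct images under $\mu$ or $\nu$.
The Leray spectral sequence gives (1) and $R^1g_*\jj=0$.

Sections of $\oo_W+\jj$ have poles only along $g$-exceptional divisors, so $g_*(\oo_W+\jj)=\oo_Y$.
Now (2) follows by applying $g_*$ and $H^0$ to the exact sequence
$0\to\jj\to\oo_W+\jj\to\oo_S\to 0$.
\end{proof}

\subsection{Bounded families}

In this subsection, we quote two classical boundedness results and resolve fibers of bounded degree in a uniform way.

\begin{theorem}[{\cite[Theorem 1.1 and Lemma 1.2]{Kol93}}]\label{thm:kollar}
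For every $n$ there is a positive integer $l(n)$ such that $l(n)A$ is very ample whenever $A$ is an ample Cartier divisor on an $n$-dimensional klt Fano variety.
\end{theorem}

\begin{theorem}[{Chow, see~\cite[Corollaire 6.11]{Kle71}}]\label{thm:chow}
The geometrically integral closed subschemes of $\pp^M$ of degree at most $e$ are parametrized by a subscheme of finite type of the Hilbert scheme.
\end{theorem}

Recall also that a projective variety of dimension at most $n$ and degree at most $e$ spans a linear space of dimension less than $e+n$.
So for such varieties we may always take $M=e+n$.

\begin{lemma}\label{lem:resolution}
For all $n$ and $e$ there is an integer $C=C(n,e)\geq 1$ with the following property.
Let $\varphi\colon Y\dashrightarrow Z$ be a dominant rational map of projective varieties with $\dim Y=n$, and let $L$ be very ample on $Y$.
Assume that the closure of a general fiber is irreducible of degree at most $e$.
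Then there are a projective resolution $g\colon W\to Y$ such that $f=\varphi g$ is a morphism, a smooth dense open set $Z^\circ\subset Z$ over which $f$ is smooth with irreducible fibers, and a simple normal crossing divisor $\Sigma$ on $W^\circ=f^{-1}(Z^\circ)$, such that for every fiber $\Phi$ over $Z^\circ$:
\begin{enumerate}
\item $g$ is injective on $\Phi\setminus\Sigma$, and
\item every nonzero section of $mg^*L|_\Phi$ has multiplicity at most $Cm$ at every point.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the reduced parameter space of Theorem~\ref{thm:chow} for $M=e+n$.
Resolve the universal family over a generic point of $T$, spread out, and use Noetherian induction.
This divides $T$ into finitely many smooth strata.
Over each of them, the universal family has a simultaneous projective resolution which is an open immersion outside a relative simple normal crossing divisor.
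Fix a relatively very ample divisor $A$ on each resolution.
Let $C\geq 1$ bound the finitely many numbers $\oo(1)\cdot A^{p-1}$ computed on the resolved fibers, where $p>0$ is the dimension of the fiber.
On a resolved fiber, the divisor of a nonzero section of $\oo(m)$ has $A$-degree at most $Cm$, so its multiplicities are at most $Cm$.
This bound is trivial when $p=0$.

Over some smooth dense open set $Z^\circ\subset Z$, the closure of the graph of $\varphi$, polarized by $L$, is a pullback of the universal family over one stratum.
Let $W^\circ\to Z^\circ$ be the pullback of the resolution.
Take for $W$ a smooth projective compactification of $W^\circ$ to which the morphisms to $Y$ and $Z$ extend.
\end{proof}

\subsection{Base loci at very general points}

In this subsection, we show that an ample divisor of large degree gives rise to a fibration.
The gap and differentiation arguments come from~\cite{EKL95}, and their use to produce fibrations goes back at least to~\cite{HK03}.
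The loci below are studied systematically in~\cite{AI20,Bal22}.

Assume that $k$ is uncountable.
Let $L$ be an ample Cartier divisor on a projective variety $Y$ of dimension $n\geq 1$.
For a smooth point $y\in Y$ and a positive integer $t$, let $\Bs_t(y)$ be the common zero set of all sections $s\in H^0(Y,mL)$, $m\geq 1$, with $\mult_ys\geq tm$.

\begin{proposition}\label{prop:fibration}
Let $t_0,\dots,t_n$ be positive integers with $t_{i+1}\geq 2t_i$ and $L^n>t_n^n$.
Then there are consecutive terms $t=t_i$ and $t'=t_{i+1}$, and a dominant rational map $\varphi\colon Y\dashrightarrow Z$ with irreducible general fibers and $\dim Z>0$, such that for very general $y\in Y$ the closure $F$ of the fiber through $y$ satisfies:
\begin{enumerate}
\item $F$ is an irreducible component of $\Bs_{t'}(y)$, and
\item $\mult_Fs\geq\mult_ys-tm$ for every nonzero $s\in H^0(Y,mL)$ and every $m\geq 1$.
\end{enumerate}
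\end{proposition}

\begin{proof}
Let $U\subset Y$ be a smooth dense affine open set, and let $\Delta\subset U\times Y$ be the diagonal.
The elements of $\oo(U)\otimes H^0(Y,mL)$ which vanish to order at least $j$ along $\Delta$ form the kernel of a map of vector bundles on $U$, namely the map to jets of order less than $j$.
At a very general point $y$, all these maps have their generic rank.
So every $s\in H^0(Y,mL)$ is the value at $y$ of a section $\tilde s$ on $U\times Y$ with $\mult_\Delta\tilde s\geq\mult_ys$.
Let $\Gamma_t\subset U\times Y$ be the common zero set of all $\tilde s\in\oo(U)\otimes H^0(Y,mL)$, $m\geq 1$, with $\mult_\Delta\tilde s\geq tm$.
Its fiber over a very general point $y$ is then $\Bs_t(y)$.

Since $L^n>t_n^n$, counting sections and jets shows that $\Gamma_{t_n}\neq U\times Y$.
Choose irreducible components $G_i$ of $\Gamma_{t_i}$ with $\Delta\subset G_0\subset\dots\subset G_n$.
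Their dimensions lie between $n$ and $2n-1$, so $G_i=G_{i+1}$ for some $i$.
Call this variety $G$, and put $t=t_i$ and $t'=t_{i+1}$.
It dominates both factors, because it contains $\Delta$.
For general $y$, the fiber $F_y$ of $G\to U$ has pure dimension $p<n$.
Moreover, every component of $F_y$ contains $y$.
Indeed, the components of the geometric generic fiber are Galois conjugate, and $\Delta$ gives a rational point of the generic fiber.

Let $y$ be very general, let $s\in H^0(Y,mL)$ have multiplicity $tm+j$ at $y$ with $j>0$, and extend it to $\tilde s$ as above.
Vector fields on $U$ act on $\oo(U)\otimes H^0(Y,mL)$, and each lowers the order along $\Delta$ by at most one.
So all derivatives of $\tilde s$ of order at most $j$ vanish on $G\subset\Gamma_t$.
As $G\to Y$ is generically smooth, these vector fields span the normal space of $G$ at a general point.
Hence $\mult_G\tilde s\geq j$.
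By semicontinuity and restriction to $\{y\}\times Y$, we get
\begin{equation}\label{eq:diff}
\mult_{y'}s\geq\mult_ys-tm\qquad\text{for all } y'\in F_y\cap U.
\end{equation}

Now let $(y,y')$ be a very general point of $G$.
Both $y$ and $y'$ are very general in $Y$.
The point $(y,y')$ lies on no other component of $\Gamma_{t'}$, and $G\to U$ is smooth there.
So exactly one component $F$ of $\Bs_{t'}(y)$ passes through $y'$, and $F$ is a component of $F_y$.
From~\eqref{eq:diff} and $t'-t\geq t$ we obtain
\[
F_{y'}\subset\Bs_t(y')\subset\Bs_{t'}(y).
\]
Every component of $F_{y'}$ contains $y'$ and has dimension $p$, so $F_{y'}=F$.
Thus the general fiber of $G\to U$ is irreducible, and $F_y=F=F_{y'}$.

Define $\varphi$ by sending a general point $y$ to the point $[F_y]$ of the Hilbert scheme of $Y$, and let $Z$ be the closure of the image.
The fiber through a very general $y$ lies in $F_y$, since each point $y''$ lies in $F_{y''}$, and we have just seen that it is dense in $F_y$.
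Hence $\dim Z=n-p>0$ and (1) holds, while (2) follows from~\eqref{eq:diff}.
\end{proof}

\subsection{An example}

In this subsection, we illustrate the role of $\epsilon$ with the guiding example of~\cite{McK02}.

\begin{example}
Let $Y$ be the projective cone over the rational normal curve of degree $b\geq 2$, with hyperplane class $L$.
Let $g\colon W\to Y$ be the blow-up of the vertex, so that the exceptional curve $E$ has log discrepancy $2/b$.
For a ruling $F$ with strict transform $\Phi$, we have $bF\sim L$ and $g^*(bF)=b\Phi+E$.
Take $\fa=\oo_Y(-bF)$ and $c=2/b$.
The non-klt subscheme contains $2\Phi$.
By Lemma~\ref{lem:vanishing} it cannot equal $2\Phi$, since $2\Phi\to Y$ is finite but is not an embedding.
In fact it is $2\Phi+E$, and $E$ enters only because its log discrepancy is as small as $c$.
\end{example}

\section{Proof of boundedness}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
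Extending the ground field, we may assume that $k$ is uncountable.
Put $e(t)=((n+1)t+1)^n$.
With the constants of Lemma~\ref{lem:resolution}, define
\[
t_0=1,\qquad t_{i+1}=2t_i+\left\lceil\frac{(n+1)\,C(n,e(t_i))}{\epsilon}\right\rceil .
\]
We show that $v(n,\epsilon)=t_n^n$ works.
Suppose, to the contrary, that $L^n>t_n^n$.

\medskip
\textbf{Step 1:} In this step, we produce an ideal which is very singular along a fiber.
Let $t$, $t'$, and $\varphi\colon Y\dashrightarrow Z$ be given by Proposition~\ref{prop:fibration}, and put $C=C(n,e(t))$.
Let $y$ be a very general point, and let $F$ be the closure of the fiber through $y$.
Write $p=\dim F$ and $q=n-p$.
Choose $m$ so divisible that the sections $s\in H^0(Y,mL)$ with $\mult_ys\geq t'm$ cut out the set $\Bs_{t'}(y)$.
Let $\fa$ be their base ideal, and put
\[
c=\frac{n+1}{(t'-t)m}.
\]
By Proposition~\ref{prop:fibration} and the choice of $t'$, the variety $F$ is a component of the zero set of $\fa$, and
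\begin{equation}\label{eq:c}
c\,\mult_F\fa\geq n+1,\qquad cmC<\epsilon.
\end{equation}
In particular, Lemma~\ref{lem:vanishing} applies to $\fa$ with any exponent at most $c$.
Note that $Y$ is smooth at the generic point $\eta$ of $F$, so $\mult_F$ is a divisorial valuation of log discrepancy $q\leq n$.

\medskip
\textbf{Step 2:} In this step, we prove that $\deg F\leq e(t)$.
Let $c_0$ be the log canonical threshold of $\fa$ at $\eta$.
Then $c_0<c$ by~\eqref{eq:c}.
Since $\fa_\eta$ is primary to the maximal ideal $\fm_\eta$, Definition~\ref{def:J} gives $\jj_Y(\fa^{c_0})_\eta=\fm_\eta$.
By Lemma~\ref{lem:vanishing}(1) and Castelnuovo--Mumford regularity~\cite[Theorem 1.8.5]{Laz04}, the sheaf $\jj_Y(\fa^{c_0})\otimes\oo_Y(nL)$ is globally generated.
So there are $s_0,\dots,s_q\in H^0(Y,nL)$ such that $s_0$ does not vanish at $\eta$ and $s_1/s_0,\dots,s_q/s_0$ are regular parameters at $\eta$.

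For $j\gg 0$, choose a subspace $V_j\subset H^0(Y,jL)$ which restricts isomorphically onto $H^0(F,jL|_F)$.
Consider the sections
\[
s=\sum_{\alpha_0+\dots+\alpha_q=j}s_0^{\alpha_0}\cdots s_q^{\alpha_q}\,v_\alpha\ \in\ H^0(Y,(n+1)jL),\qquad v_\alpha\in V_j,
\]
where not all $v_\alpha$ are zero.
A nonzero $v_\alpha$ does not vanish at $\eta$, and the associated graded ring of $\oo_{Y,\eta}$ is a polynomial ring in the regular parameters.
Hence $s\neq 0$ and $\mult_Fs\leq j$.
By Proposition~\ref{prop:fibration}(2), we get $\mult_ys\leq((n+1)t+1)j$.
Thus the space of tuples $(v_\alpha)$ injects into the space of jets of this order at $y$, so
\[
\binom{j+q}{q}\,h^0(F,jL|_F)\leq\binom{((n+1)t+1)j+n}{n}.
\]
Comparing the coefficients of $j^n$ gives $\deg F/(p!\,q!)\leq e(t)/n!$.
Hence $\deg F\leq e(t)$.

\medskip
\textbf{Step 3:} In this step, we describe the non-klt subscheme near a fiber.
By Step 2, Lemma~\ref{lem:resolution} applies to $\varphi$ with the constant $C$.
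It gives $g\colon W\to Y$, $f\colon W\to Z$, $Z^\circ$, and $\Sigma$.
Write $K_W+B=g^*K_Y$.
The divisor $B$ is $g$-exceptional, and its coefficients are at most $1-\epsilon$.
After shrinking $Z^\circ$, every component $E$ of $B$ with $E\cap W^\circ\not\subset\Sigma$ meets each fiber over $Z^\circ$ at some smooth point of $\Supp B$ outside $\Sigma$.

We now fix the very general point $y$ so that $z=\varphi(y)$ lies in $Z^\circ$ and $g$ is an isomorphism over $y$.
Then $\Phi=f^{-1}(z)$ is the strict transform of $F$.
Let $S\subset W$ be the non-klt subscheme of $\fa^c$.
By~\eqref{eq:c}, a function $h$ in the ideal of $S$ satisfies $\mult_\Phi h+q>n+1$, so $\mult_\Phi h\geq 2$.
As $W$ and $\Phi$ are smooth, this says that
\begin{equation}\label{eq:double}
I_S\subset I_\Phi^2 .
\end{equation}

The points of $Z^\circ$ whose fiber lies in the zero set of $\fa\oo_W$ form a closed set, since $f$ is open over $Z^\circ$.
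The point $z$ is isolated in this set, because $F$ is a component of the zero set of $\fa$.
Shrinking $Z^\circ$ around $z$, we may assume that $z$ is its only point.
Then for each $u\in W^\circ\setminus\Phi$, one of the sections $s$ defining $\fa$ does not vanish identically on the fiber through $u$.
Multiplicities do not drop under restriction, so $c\,\mult_ug^*s\leq cmC<\epsilon$ by Lemma~\ref{lem:resolution}(2).
We have $a_E(Y)=a_E(W,B)$ and $\ord_E\fa\leq\ord_Eg^*s$ for all $E$.
Hence Lemma~\ref{lem:snc}, applied to $D=c\operatorname{div}(g^*s)$, yields:
\begin{equation}\label{eq:away}
\text{if $u\in W^\circ\setminus\Phi$ and $\Supp B$ has simple normal crossings at $u$, then $u\notin S$.}
\end{equation}

\medskip
\textbf{Step 4:} In this step, we prove that $\Supp B\cap W^\circ\subset\Sigma$.
Otherwise, there is a point $u\in\Phi\setminus\Sigma$ which is a smooth point of $\Supp B$.
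By~\eqref{eq:double} and~\eqref{eq:away}, the support of $S$ coincides with $\Phi$ near $u$.
By Lemma~\ref{lem:resolution}(1), the point $u$ is then isolated in its fiber of $g|_S$.
Since $\oo_Y\to g_*\oo_S$ is surjective, the fibers of $g|_S$ are connected, so this fiber is the single point $u$.
Therefore $g|_S$ is finite over a neighborhood of $g(u)$, and by the same surjectivity it is a closed immersion there.
But $T_uS=T_uW$ by~\eqref{eq:double}, so the differential of $g$ at $u$ is injective.
This is impossible, because $u$ lies on a $g$-exceptional divisor.

\medskip
\textbf{Step 5:} In this step, we reach a contradiction.
By Step 4 and~\eqref{eq:away}, the scheme $S\cap W^\circ$ has support $\Phi$.
So it is open and closed in $S$.
As $\dim Z>0$, we can choose $h\in\fm_z\setminus\fm_z^2$.
The function $f^*h$ on $S\cap W^\circ$, extended by zero, is an element of $H^0(S,\oo_S)$ which vanishes at every point.
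It is nonzero by~\eqref{eq:double}, since $f$ is smooth along $\Phi$.
So it is not a constant, contrary to Lemma~\ref{lem:vanishing}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $X=Y\setminus H$ as in Proposition~\ref{prop:cone}, and put $\ell=l(d)\,N!$.
By Theorem~\ref{thm:kollar}, the divisor $L=\ell H$ is very ample.
The variety $Y$ is $\frac{\epsilon}{N}$-lc, and $-K_Y-\frac{1}{\ell}L\sim_\qq rH$ is ample.
So Theorem~\ref{thm:degree} gives $L^d\leq v$, where $v=v(d,\min\{\epsilon/N,1/\ell\})$ depends only on $d$, $\epsilon$, and $N$.
Thus $Y$ embeds in $\pp^{v+d}$ with degree at most $v$, and we may choose coordinates so that $X=Y\cap\{x_0\neq 0\}$.
Let $\mathcal{Y}\subset\pp^{v+d}\times T$ be the universal family of subvarieties of degree at most $v$, where $T$ is of finite type by Theorem~\ref{thm:chow}.
Then $X$ is a fiber of $\mathcal{Y}\cap\{x_0\neq 0\}\to T$.
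\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:index}]
Such a variety is $\frac{1}{r}$-lc, and $L=-l(n)rK_Y$ is very ample by Theorem~\ref{thm:kollar}.
Apply Theorem~\ref{thm:degree} with $\epsilon=1/(2l(n)r)$, and then Theorem~\ref{thm:chow}.
\end{proof}

\end{document}
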